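# Strong termination of the categorical reduction system for linear logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasegawa turned the free linear category into a calculus with twenty-three rewriting rules modulo a congruence. He proved that it is weakly terminating and conjectured that it is strongly terminating, meaning that every reduction sequence has only finitely many non-reversible steps. We settle this conjecture for both versions of the calculus. For the intuitionistic version it is true. For the classical version it is true up to steps that only move the units $\mathbf 1$ and $\bot$. This exception is necessary, and we characterize the morphisms that need it. In both versions the number of remaining steps has a computable bound that depends only on the initial morphism.

## 1. Introduction

### Previous results

Hasegawa [H1] orients twenty-three of the diagrams defining a linear category and keeps the others as a congruence. The base category is either $*$-autonomous (the *classical* calculus) or symmetric monoidal closed (the *intuitionistic* calculus).

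The main theorem of [H1] says that every morphism of the classical calculus has *some* reduction to a normal form, and that a particular strategy finds one. Strong termination is proved there only for a restricted class of composites. The general statement is conjectured in the remark after the main theorem [H1, §6]: every infinite reduction sequence should eventually consist of reversible steps. The sequel [H2] proves that normal forms are unique up to the treatment of the units. To my knowledge, weak termination has remained the best general termination result for this calculus.

Strong normalization is known for proof nets [G, PT, dCT], also modulo certain structural congruences [DG]. These theorems do not cover Hasegawa's calculus. For instance, passing from $!f;!g$ to $!(f;g)$ requires cut elimination on nets, whereas here it is part of the congruence and can be done freely in both directions. Moreover, splitting substitution into small steps can destroy strong normalization even in a typed calculus [M].

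### New results

We prove three results, stated precisely in §2.

- **Theorem A.** In the classical calculus, *every* reduction sequence from a given morphism has boundedly many steps other than unit steps. A unit step is a naturality step for a morphism that only reassociates, permutes, and moves units.
- **Theorem B.** In the intuitionistic calculus the conjecture holds as stated, with a uniform bound.
- **Theorem C.** In the classical calculus the literal conjecture fails because of a two-step cycle involving the units. Such cycles are the only obstruction.

Theorem A implies Hasegawa's theorem (Corollary 8). Our proofs use no result of [H1] or [H2].

### Method

We interpret morphisms as min-plus matrices, so that the congruence holds exactly and the rules decrease the entries. Several ingredients are known:

- enriched profunctors [L] and weighted relations [LMMP];
- nonempty multisets as a tool for strong normalization [dCT];
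- non-uniform totality spaces [EJ], a form of Girard's orthogonality method [G].

The new ingredient is an exponential in which each multiset carries a counter, and this counter multiplies the cost of everything inside a box. Counters propagate from target to source, like the numbers in Hasegawa's measure for his restricted class. Here they are defined for all morphisms and are compatible with the whole congruence.

## 2. The calculus and the theorems

### 2.1 Terms, congruence and rules

We recall the definitions of [H1, §§2–3]. Composition is written in diagrammatic order. The objects of the classical calculus are
$$A::=X\mid \mathbf 1\mid\bot\mid A\otimes A\mid A⅋A\mid A^*\mid\ !A .$$
*Terms* are built from identities and generators by $f;g$, $f\otimes g$, $f⅋g$ and $!f$. There is no operation $(-)^*$ on terms. The generators are:

- the *structural generators* $\alpha,\lambda,\rho,\sigma$ for $(\otimes,\mathbf 1)$, their analogues $\bar\alpha,\bar\lambda,\bar\rho,\bar\sigma$ for $(⅋,\bot)$, and the inverses of all these;
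- $\partial_{A,B,C}:A\otimes(B⅋C)\to(A\otimes B)⅋C$;
- $\tau_A:\mathbf 1\to A⅋A^*$ and $\gamma_A:A^*\otimes A\to\bot$;
- $\varphi:\,!A\otimes\,!B\to\,!(A\otimes B)$ and $\varphi_0:\mathbf 1\to\,!\mathbf 1$;
- $\delta_A:\,!A\to\,!!A$, $\varepsilon_A:\,!A\to A$, $d_A:\,!A\to\,!A\otimes\,!A$ and $e_A:\,!A\to\mathbf 1$.

The letter $u$ always denotes one of $\delta,\varepsilon,d,e$. We write $\partial':(A⅋B)\otimes C\to A⅋(B\otimes C)$ for the term obtained from $\partial$ by symmetries.

The congruence $\equiv$ is generated by:

1. the category laws and the functor laws for $\otimes$, $⅋$ and $!$;
2. the axioms of a symmetric linearly distributive category [CS], that is, invertibility of the structural generators, and naturality and coherence of these generators and of $\partial$;
3. naturality, associativity and symmetry of $\varphi$;
4. coassociativity and cocommutativity of $d$.

The rules are as follows. In (11), $\xi$ is the structural term exchanging the two middle factors.

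| No. | Rule | No. | Rule |
|---|---|---|---|
| 1 | $\delta;\delta\Rightarrow\delta;!\delta$ | 13 | $\varphi_0;\delta\Rightarrow\varphi_0;!\varphi_0$ |
| 2 | $\delta;\varepsilon\Rightarrow\mathrm{id}$ | 14 | $\varphi_0;\varepsilon\Rightarrow\mathrm{id}$ |
| 3 | $\delta;!\varepsilon\Rightarrow\mathrm{id}$ | 15 | $\varphi_0;d\Rightarrow\lambda^{-1};(\varphi_0\otimes\varphi_0)$ |
| 4 | $\delta;d\Rightarrow d;(\delta\otimes\delta)$ | 16 | $\varphi_0;e\Rightarrow\mathrm{id}$ |
| 5 | $\delta;!d\Rightarrow d;(\delta\otimes\delta);\varphi$ | 17 | $(\varphi_0\otimes\mathrm{id});\varphi\Rightarrow\lambda;!\lambda^{-1}$ |
| 6 | $\delta;e\Rightarrow e$ | 18 | $!f;\delta\Rightarrow\delta;!!f$ |
| 7 | $\delta;!e\Rightarrow e;\varphi_0$ | 19 | $!f;\varepsilon\Rightarrow\varepsilon;f$ |
| 8 | $d;(e\otimes\mathrm{id})\Rightarrow\lambda^{-1}$ | 20 | $!f;d\Rightarrow d;(!f\otimes\,!f)$ |
| 9 | $\varphi;\delta\Rightarrow(\delta\otimes\delta);\varphi;!\varphi$ | 21 | $!f;e\Rightarrow e$ |
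| 10 | $\varphi;\varepsilon\Rightarrow\varepsilon\otimes\varepsilon$ | 22 | $(\tau\otimes\mathrm{id});\partial';(\mathrm{id}⅋\gamma)\Rightarrow\lambda;\bar\rho^{-1}$ |
| 11 | $\varphi;d\Rightarrow(d\otimes d);\xi;(\varphi\otimes\varphi)$ | 23 | $(\mathrm{id}\otimes\tau);\partial;(\gamma⅋\mathrm{id})\Rightarrow\rho;\bar\lambda^{-1}$ |
| 12 | $\varphi;e\Rightarrow(e\otimes e);\lambda$ | | |

A *step* $t\Rightarrow t'$ consists of a rule instance $g\Rightarrow g'$ and a one-hole context $C$ with $t\equiv C[g]$ and $C[g']\equiv t'$. A step using one of (18)–(21) is a *naturality step for $f$*.

The **intuitionistic calculus** has objects built from atoms by $\mathbf 1,\otimes,\multimap,!$. Everything involving $⅋$, $\bot$ or $(-)^*$ is removed. In its place there are the functors $B\multimap(-)$ and the generators
$$\mathrm{abs}:A\to B\multimap(A\otimes B),\qquad \mathrm{ev}:(B\multimap A)\otimes B\to A,$$
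whose naturality in $A$ belongs to $\equiv$. Rules (22) and (23) become
$$(\mathrm{abs}\otimes\mathrm{id});\mathrm{ev}\Rightarrow\mathrm{id},\qquad \mathrm{abs};(B\multimap\mathrm{ev})\Rightarrow\mathrm{id}.$$

### 2.2 Kinds of steps

A term is *structural* if all its generators are structural. It is *distributive* if all its generators are structural or instances of $\partial$.

Call $\partial_{A,B,C}$ *degenerate* if $A$ or $C$ is built from $\mathbf 1,\bot,\otimes,⅋$ alone. Such a generator only moves units: its source and target become the same formula when the units are deleted.

A naturality step for $f$ is called:

- *reversible* if $f$ is congruent to a structural term;
- a *unit step* if $f$ is congruent to a distributive term in which every $\partial$ is degenerate;
- *distributive* if $f$ is distributive.

The congruence preserves being distributive, so each of these classes is contained in the next. All steps that are not distributive naturality steps are called *principal*.

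Reversible steps must be exempted from any termination statement, because $\varepsilon\equiv\,!\mathrm{id};\varepsilon\Rightarrow\varepsilon$. Our definition is Hasegawa's, with "structural isomorphism" read as closed under the functors and under $\equiv$. This is the reading most favourable to the conjecture. Following [H1], a term is *strongly terminating* if every reduction sequence from it has only finitely many non-reversible steps.

Finally, let $A^\circ$ be the result of simplifying
$$\mathbf 1\otimes B,\qquad B\otimes\mathbf 1,\qquad \bot⅋B,\qquad B⅋\bot$$
to $B$ throughout $A$, from the inside out and leaving starred subformulas untouched. We say that $A$ has a *stray unit* if, outside the starred subformulas, some unit is still an argument of $\otimes$ or $⅋$ in $A^\circ$. Examples are $X\otimes\bot$ and $!(X⅋\mathbf 1)$.

### 2.3 Statements

**Theorem A.** For every term $t$ of the classical calculus there is a number $b(t)$, computable from $t$, such that every reduction sequence from $t$ contains at most $b(t)$ steps that are not unit steps.

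**Theorem B.** For every term $t$ of the intuitionistic calculus there is a number $b(t)$, computable from $t$, such that every reduction sequence from $t$ contains at most $b(t)$ non-reversible steps. In particular, $t$ is strongly terminating.

**Theorem C.** For a term $t$ of the classical calculus, the following are equivalent.

1. $t$ is not strongly terminating.
2. $t$ reduces, in zero or more steps, to a term containing a generator $\delta_A$, $\varepsilon_A$, $d_A$ or $e_A$ where $A$ has a stray unit.
3. $t$ reduces, in zero or more steps, to a term lying on a cycle of two non-reversible steps.

In particular, $\varepsilon_{X\otimes\bot}$ is not strongly terminating.

Sections 3–5 concern the classical calculus.

## 3. The cost model

### 3.1 Cost matrices

Let $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$. All infima in $\overline{\mathbb N}$ below are attained. Put $\chi(\psi)=0$ if the statement $\psi$ is true and $\chi(\psi)=\infty$ otherwise.

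The objects of the category $\mathcal W$ are nonempty preordered sets $(P,\sqsupseteq)$. A morphism $R:P\to Q$ is a function $P\times Q\to\overline{\mathbb N}$ such that
$$a'\sqsupseteq a\ \text{ and }\ b\sqsupseteq b'\quad\Longrightarrow\quad R(a',b')\le R(a,b).$$
Think of $R(a,b)$ as the cost of producing $b$ from $a$. Define
$$\mathrm{id}(a,b)=\chi(a\sqsupseteq b),\qquad (R;S)(a,c)=\min_b\big(R(a,b)+S(b,c)\big),$$
$$(R\otimes S)((a,a'),(b,b'))=R(a,b)+S(a',b').$$
With the product preorder as tensor and the singleton $\{*\}$ as unit, $\mathcal W$ is a symmetric monoidal category. Inequalities between morphisms, and addition of constants to them, are understood entrywise.

Given monotone maps $h:Q\to P$ and $w:Q\to\mathbb N$, define $\langle h,w\rangle:P\to Q$ by
$$\langle h,w\rangle(a,b)=w(b)+\chi(a\sqsupseteq h(b)).$$
For any morphism $T$ with target $P$, monotonicity gives
$$(T;\langle h,w\rangle)(x,b)=T(x,h(b))+w(b).\tag{E1}$$
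In particular,
$$\langle h,w\rangle;\langle h',w'\rangle=\langle h\circ h',\ w\circ h'+w'\rangle.\tag{E2}$$
Morphisms of this form are also closed under $\otimes$, and the costs add. The structural isomorphisms of $\mathcal W$ are the morphisms $\langle h,0\rangle$ with $h$ the evident bijection.

### 3.2 The exponential

A point of $!P$ is a pair $x=(k,[a_1,\dots,a_n])$, where $k\ge2$ is an integer and $[a_1,\dots,a_n]$ is a **nonempty** finite multiset over $P$. We call $\kappa(x)=k$ the *counter* of $x$. Put
$$(k,[a_i]_{i\in I})\sqsupseteq(m,[b_j]_{j\in J})$$
if $k\ge m$ and there is an injection $\iota:J\to I$ with $a_{\iota(j)}\sqsupseteq b_j$ for all $j$.

For $R:P\to Q$ define
$$(!R)(x,(k,[b_i]_i))=\min_{(a_i)_i}\Big(\chi\big(x\sqsupseteq(k,[a_i]_i)\big)+k\sum_iR(a_i,b_i)\Big).$$

This is a morphism. The condition in the first variable is clear. For the second, suppose $(k,[b_i])\sqsupseteq(k',[b'_j])$ via $\iota$. A family $(a_i)$ for the first point gives the family $(a_{\iota(j)})$ for the second, at no greater cost.

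As with (E1), monotonicity of $T$ gives
$$(T;!R)(x,(k,[b_i]))=\min_{(a_i)}\Big(T(x,(k,[a_i]))+k\sum_iR(a_i,b_i)\Big).\tag{E3}$$
Directly from the definition,
$$!\langle h,w\rangle=\langle h',w'\rangle,\quad\text{where } h'(k,[b_i])=(k,[h(b_i)]),\quad w'(k,[b_i])=k\sum_iw(b_i).\tag{E4}$$

**Lemma 1.** $!$ is a functor on $\mathcal W$.

*Proof.* By (E4), $!\mathrm{id}=\mathrm{id}$. By (E3),
$$(!R;!S)(x,(k,[c_i]))=\min_{(a_i),(b_i)}\Big(\chi\big(x\sqsupseteq(k,[a_i])\big)+k\sum_i\big(R(a_i,b_i)+S(b_i,c_i)\big)\Big).$$
Minimizing over each $b_i$ separately gives $(!(R;S))(x,(k,[c_i]))$. ∎

### 3.3 Interpretation of terms

Assign a preorder $|A|$ to each object by
$$|X|=|\mathbf 1|=|\bot|=\{*\},\qquad |A\otimes B|=|A⅋B|=|A|\times|B|,$$
$$|A^*|=|A|^{\mathrm{op}},\qquad |!A|=\,!|A|.$$

Writing $+$ for the sum of multisets, define four monotone maps:
$$\begin{aligned}
\eta(a)&=(2,[a]),\\
(k,\mathbf a)\oplus(m,\mathbf b)&=(k+m+6,\ \mathbf a+\mathbf b),\\
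\mu\big(k,[(k_i,\mathbf a_i)]_i\big)&=\Big(4k\sum_ik_i,\ \sum_i\mathbf a_i\Big),\\
\pi\big(k,[(a_i,b_i)]_i\big)&=\big((k,[a_i]_i),\,(k,[b_i]_i)\big).
\end{aligned}$$

We now interpret each term $t:A\to B$ as a morphism $[\![t]\!]:|A|\to|B|$. Both $\otimes$ and $⅋$ are interpreted by the tensor of $\mathcal W$, and $!$ by the functor above. The structural generators and $\partial$ are interpreted as $\langle h,0\rangle$ with $h$ the evident bijection. The other generators are interpreted by
$$[\![\delta]\!]=\langle\mu,\kappa\rangle,\qquad[\![\varepsilon]\!]=\langle\eta,1\rangle,\qquad[\![d]\!]=\langle\oplus,5\rangle,\qquad[\![e]\!](x,*)=1,$$
$$[\![\varphi]\!]=\langle\pi,\kappa\rangle,\qquad[\![\varphi_0]\!]=\langle x\mapsto *,\ \kappa\rangle,$$
$$[\![\tau_A]\!](*,(a,a'))=1+\chi(a'\sqsupseteq a),\qquad[\![\gamma_A]\!]((a',a),*)=1+\chi(a\sqsupseteq a').$$
In the last line $\sqsupseteq$ is the preorder of $|A|$. We omit the brackets around generators when no confusion can arise.

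**Lemma 2.** If $t\equiv t'$, then $[\![t]\!]=[\![t']\!]$.

*Proof.* The category and functor laws hold by §3.1 and Lemma 1. The structural generators and $\partial$ are interpreted by canonical isomorphisms of one symmetric monoidal structure. They are therefore natural and satisfy the axioms of a symmetric linearly distributive category.

The operation $\oplus$ is associative and commutative. Both sides of coassociativity of $d$ cost $10$, and both sides of cocommutativity cost $5$. So these laws hold by (E2).

By (E2) and (E4), both sides of the associativity law for $\varphi$ have the same map $h$, which splits a multiset of triples into three multisets. Both have cost $2\kappa$. Likewise, both sides of the symmetry law have the same map and cost $\kappa$.

For naturality of $\varphi$, evaluate $\varphi;!(R\otimes S)$ at source $(x,x')$ and target $(k,[(b_i,b_i')])$. By (E3), the value is the minimum over $(a_i)$ and $(a_i')$ of
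$$k+\chi\big(x\sqsupseteq(k,[a_i])\big)+\chi\big(x'\sqsupseteq(k,[a_i'])\big)+k\sum_i\big(R(a_i,b_i)+S(a_i',b_i')\big).$$
The two families can be chosen independently, so the minimum is
$$k+(!R)(x,(k,[b_i]))+(!S)(x',(k,[b_i'])).$$
By (E1), this is the value of $(!R\otimes\,!S);\varphi$. ∎

## 4. Reduction decreases cost

**Lemma 3.** If $g\Rightarrow g'$ is an instance of one of the rules (1)–(17), (22), (23), then $[\![g]\!]\ge[\![g']\!]+1$.

*Proof.* We treat three groups of rules.

**Rules not involving $e$, $\tau$ or $\gamma$.** By (E2) and (E4) we have $[\![g]\!]=\langle h,w\rangle$ and $[\![g']\!]=\langle h',w'\rangle$. It suffices to show that $h(z)\sqsupseteq h'(z)$ and $w(z)>w'(z)$ for every point $z$ of the target.

In each case $h(z)$ and $h'(z)$ have the same underlying multisets and can differ only in their outermost counters. These counters and the costs are listed below. In rules (9)–(11) the source has two factors, which receive the same counter. In rules (13)–(15) the source is a singleton.

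In the table, $K=\sum_i\kappa(x_i)$ and $M=\sum_j\kappa(y_j)$, and $n$ is the number of indices $i$. For rule (1) only, we put instead $M=\sum_im_i$, $K_i=\sum_j\kappa(x_{ij})$ and $K=\sum_iK_i$.

| Rule | $z$ | counter of $h(z)$ | counter of $h'(z)$ | $w(z)$ | $w'(z)$ |
|---|---|---|---|---|---|
| 1 | $(k,[(m_i,[x_{ij}]_j)]_i)$ | $16kMK$ | $16k\sum_i m_iK_i$ | $k+4kM$ | $k+kM$ |
| 2 | $(k,[a_i])$ | $8k$ | $k$ | $3$ | $0$ |
| 3 | $(k,[a_i])$ | $8kn$ | $k$ | $k+kn$ | $0$ |
| 4 | $((k,[x_i]),(m,[y_j]))$ | $4(k+m+6)(K+M)$ | $4kK+4mM+6$ | $k+m+11$ | $k+m+5$ |
| 5 | $(k,[(x_i,y_i)])$ | $4k(K+M+6n)$ | $4k(K+M)+6$ | $k+5kn$ | $3k+5$ |
| 9 | $(k,[x_i])$ | $4kK$ | $4kK$ | $k+4kK$ | $3k+kK$ |
| 10 | $(a,b)$ | $2$ | $2$ | $3$ | $2$ |
| 11 | $((k,\mathbf a),(m,\mathbf b))$ | $k+m+6$ | $k+m+6$ | $k+m+11$ | $k+m+10$ |
| 13 | $(k,[x_i])$ | – | – | $k+4kK$ | $k+kK$ |
| 14 | $*$ | – | – | $3$ | $0$ |
| 15 | $((k,\mathbf a),(m,\mathbf b))$ | – | – | $k+m+11$ | $k+m$ |
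| 17 | $(k,[(*,a_i)])$ | $k$ | $k$ | $2k$ | $0$ |

All the required inequalities hold because counters are at least $2$ and multisets are nonempty.

As an illustration, here is the computation for rule (5), read from target to source. On the left, $!d$ costs $5kn$ and sends $z$ to $(k,[x_i\oplus y_i])$. Then $\delta$ costs $k$ and produces the counter $4k(K+M+6n)$. On the right, $\varphi$ costs $k$. Next $\delta\otimes\delta$ costs $2k$ and produces the counters $4kK$ and $4kM$. Finally $d$ costs $5$ and produces the counter $4kK+4kM+6$. Since $k\ge2$, we have $k+5kn\ge6k>3k+5$.

**Rules involving $e$.** All entries of $\delta$, $\varphi$ and $\varphi_0$ are at least $2$. Hence all entries of the left sides of (6), (12) and (16) are at least $3$. The right sides are the constants $1$, $2$ and $0$.

For (7), take the target $(k,[*,\dots,*])$ with $n$ elements. By (E3) the left side is at least $k+kn\ge k+2$. The right side is $k+1$.

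For (8), note that $z\oplus y\sqsupseteq y$ for all $y,z$. So the left side at $(x,(*,y))$ is at least $6+\chi(x\sqsupseteq y)$. The right side is $\chi(x\sqsupseteq y)$.

**Rules (22) and (23).** Suppress the singleton factors. The left side of (22) at $(a,b)$ is
$$\min_{c}\big(2+\chi(a\sqsupseteq c)+\chi(c\sqsupseteq b)\big)=2+\chi(a\sqsupseteq b),$$
which is the right side plus $2$. Rule (23) is the same computation in $|A|^{\mathrm{op}}$. ∎

**Lemma 4.** Let $c\in\{0,1\}$, and let $R:P\to Q$ be any morphism of $\mathcal W$ with all entries at least $c$. Then
$$!R;\delta\ge(\delta;!!R)+c,\qquad !R;\varepsilon\ge(\varepsilon;R)+c,$$
$$!R;d\ge\big(d;(!R\otimes\,!R)\big)+c,\qquad !R;e\ge e+c.$$

*Proof.* All entries of $!R$ are at least $c$, which gives the last inequality. For the others we may assume that the entry on the left is finite. We compute it by (E1), choosing a family that attains the minimum in the definition of $!R$. Let $x$ be the source point.

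*Case $\delta$.* Let the target be $(k,[(k_i,[b_{ij}]_j)]_i)$ and put $K=\sum_ik_i$. The left entry is $k+4kKW$, where
$$W=\sum_{i,j}R(a_{ij},b_{ij})\ge c,\qquad x\sqsupseteq(4kK,[a_{ij}]_{i,j}).$$
On the right, use the intermediate point $y=(k,[(k_i,[a_{ij}]_j)]_i)$. Since $x\sqsupseteq\mu(y)$, the right entry is at most
$$k+k\sum_ik_i\sum_jR(a_{ij},b_{ij})\le k+kKW.$$
The difference is at least $3kKW\ge c$.

*Case $\varepsilon$.* At target $b$ the left entry is $1+2R(a,b)$, where $x\sqsupseteq(2,[a])$. With intermediate point $a$, the right entry is at most $1+R(a,b)$.

*Case $d$.* Let the target be $((k,[b_i]),(m,[b_j']))$. The left entry is $5+(k+m+6)(W+W')$, where
$$W=\sum_iR(a_i,b_i),\qquad W'=\sum_jR(a'_j,b'_j),\qquad x\sqsupseteq(k,[a_i])\oplus(m,[a_j']).$$
With intermediate point $((k,[a_i]),(m,[a_j']))$, the right entry is at most $5+kW+mW'$. The difference is at least $6W\ge c$. ∎

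**Proposition 5.** If $t\Rightarrow t'$, then $[\![t]\!]\ge[\![t']\!]$. If the step is principal, then $[\![t]\!]\ge[\![t']\!]+1$.

*Proof.* For $c\in\{0,1\}$, the relation $R\ge S+c$ is preserved by composing or tensoring with a fixed morphism on either side. It is also preserved by $!$, because the sum defining $!R$ is nonempty and its coefficient is positive. So it is preserved by all contexts.

Every generator other than the structural ones and $\partial$ has all entries at least $1$. By induction on terms, using nonemptiness again for $!$, the same is true of $[\![f]\!]$ for every non-distributive term $f$.

Now apply Lemmas 2–4, taking $c=1$ for principal naturality steps and $c=0$ for distributive ones. ∎

## 5. Every term has finite cost

Proposition 5 says nothing about a matrix whose entries are all $\infty$. We now show that no term has such an interpretation.

Call a family $\mathcal F$ of subsets of a nonempty set $P$ *proper* if it is closed under supersets, contains $P$, and does not contain $\emptyset$. Let $\mathcal F^\perp$ be the family of sets that meet every member of $\mathcal F$. It is again proper.

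We have $\mathcal F^{\perp\perp}=\mathcal F$. The inclusion $\supseteq$ is clear. Conversely, if $U\notin\mathcal F$, then $U$ contains no member of $\mathcal F$. So $P\setminus U\in\mathcal F^\perp$, and hence $U\notin\mathcal F^{\perp\perp}$.

For each object $A$ we define a proper family of *large* subsets of $|A|$. Members of the orthogonal family are called *co-large*.

- For $X$, $\mathbf 1$ and $\bot$, the only large set is $\{*\}$.
- A set is large for $A\otimes B$ if it contains a product of two large sets.
- A set is co-large for $A⅋B$ if it contains a product of two co-large sets. This determines the large sets.
- A set is large for $A^*$ if it is co-large for $A$.
- A set is large for $!A$ if, for some $U$ large for $A$, it contains
$$!U=\{(k,[a_1,\dots,a_n]):k\ge2,\ n\ge1,\ a_1,\dots,a_n\in U\}.$$

For $R:|A|\to|B|$, let $R[U]$ and $R^{-1}[V]$ denote image and preimage under the relation $R(a,b)<\infty$. Call $R$ *total* if it has a finite entry in $U\times V$ for every $U$ large for $A$ and every $V$ co-large for $B$. Equivalently, $R[-]$ preserves large sets. Equivalently again, $R^{-1}[-]$ preserves co-large sets.

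**Proposition 6.** For every term $t$, the morphism $[\![t]\!]$ is total. In particular, it has a finite entry.

*Proof.* Identities are total, and composites of total morphisms are total. Closure under $\otimes$, $⅋$ and $!$ follows from
$$(R\otimes S)[U\times U']=R[U]\times S[U'],$$
$$(R\otimes S)^{-1}[V\times V']=R^{-1}[V]\times S^{-1}[V'],$$
$$(!R)[!U]\supseteq\ !(R[U]).$$
It remains to treat the generators.

A structural generator has finite entries along its underlying bijection. That bijection preserves and reflects large sets in the case of $\otimes$, and co-large sets in the case of $⅋$. So the generator is total.

For $\partial_{A,B,C}$, let $U$ be large for $A$ and $W$ large for $B⅋C$. Let $V$ be co-large for $A\otimes B$ and $Z$ co-large for $C$. The set
$$V_U=\{b:(a,b)\in V\text{ for some }a\in U\}$$
meets every large $U'$, since $V$ meets $U\times U'$. So $V_U$ is co-large for $B$, and $W$ meets $V_U\times Z$. This gives $a,b,c$ with $(a,(b,c))\in U\times W$ and $((a,b),c)\in V\times Z$. The corresponding entry of $\partial$ is $0$.

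A co-large set for $A⅋A^*$ contains a product of a co-large and a large subset of $|A|$. So does a large set for $A^*\otimes A$. Such a product contains a diagonal point $(a,a)$, where $\tau$ and $\gamma$ have value $1$.

Finally, for large, hence nonempty, sets $U$ and $V$ we have
$$\delta[!U]\supseteq\ !!U,\qquad \varepsilon[!U]\supseteq U,\qquad d[!U]\supseteq\ !U\times\,!U,\qquad e[!U]=\{*\},$$
$$\varphi[!U\times\,!V]\supseteq\ !(U\times V),\qquad\varphi_0[\{*\}]=|!\mathbf 1|.$$
These hold because $!U$ places no upper bound on counters or on the sizes of multisets.

For the last assertion, note that the whole source is large and the whole target is co-large. ∎

Define the *cost* of a term by
$$\|t\|=\min_{a,b}\,[\![t]\!](a,b)\in\mathbb N .$$
For example, $\|\delta;\delta\|=18$ and $\|\delta;!\delta\|=6$. Propositions 5 and 6 give the central estimate.

**Corollary 7.** No step increases the cost, and every principal step decreases it. Hence a reduction sequence from $t$ has at most $\|t\|$ principal steps.

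An upper bound for $\|t\|$ can be computed from $t$. Indeed, points are finite objects and the preorders are decidable. By induction on $t$, the set of triples $(a,b,n)$ with $[\![t]\!](a,b)\le n$ is computably enumerable, uniformly in $t$. It is nonempty by Proposition 6, so we can enumerate it until a triple appears.

## 6. Proofs of Theorems A and B

### 6.1 Proof of Theorem A

By Corollary 7, it remains to bound the distributive steps that are not unit steps. Define three numbers for each object:

| Object | $\ell$ | $s$ | $p$ |
|---|---|---|---|
| $\mathbf 1,\ \bot$ | $0$ | $0$ | $0$ |
| $X,\ A^*$ | $1$ | $1$ | $0$ |
| $!A$ | $1$ | $1+s(A)$ | $p(A)$ |
| $A\otimes B$ | $\ell(A)+\ell(B)$ | $s(A)+s(B)$ | $p(A)+p(B)$ |
| $A⅋B$ | $\ell(A)+\ell(B)$ | $s(A)+s(B)$ | $p(A)+p(B)+\ell(A)\ell(B)$ |

Then $p(A)\le s(A)^2$, and $\partial_{C,D,E}$ is degenerate exactly when $\ell(C)\ell(E)=0$. Induction on a distributive term $f:A\to B$ gives
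$$\ell(A)=\ell(B),\qquad s(A)=s(B),\qquad p(B)-p(A)=\sum_{\partial_{C,D,E}\text{ in }f}\ell(C)\ell(E),\tag{E5}$$
where the sum is over occurrences. Thus $p(A)\le p(B)$, with equality exactly when a naturality step for $f$ is a unit step.

For a term $t$, define:

- $\Pi(t)$, the sum of $p(A)$ over all occurrences of generators $u_A$ in $t$;
- $G(t)$, the sum of $1+s(A)$ over all occurrences of generators $u_A$ and $\tau_A$, plus the number of occurrences of $\varphi_0$;
- $\operatorname{sz}(t)=s(\text{source of }t)+G(t)$.

Every generating equation of $\equiv$ has the same occurrences of $u_A$, $\tau_A$ and $\varphi_0$ on both sides, subscripts included. So these three numbers are invariant under $\equiv$. Also $\Pi(t)\le\operatorname{sz}(t)^2$.

*A distributive step preserves $\operatorname{sz}$ and does not increase $\Pi$. It decreases $\Pi$ unless it is a unit step.* Indeed, a distributive term $f:A\to B$ contains none of the counted generators, and the step replaces one $u_B$ by one $u_A$. The claim follows from (E5).

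*Any step multiplies $\operatorname{sz}$ by at most $4$.* First, $s(\text{target of }t)\le\operatorname{sz}(t)$, by inspection of the generators and induction on $t$. It follows that $\operatorname{sz}(g)\le\operatorname{sz}(t)$ for every subterm $g$ of $t$; the preceding inequality handles the second factor of a composite.

Next, every rule instance $g\Rightarrow g'$ satisfies $G(g')\le3\operatorname{sz}(g)$. For a naturality rule, this follows from $G(g')\le s(\text{source of }g)+2G(f)$. For any other rule, $g'$ contains at most three counted generators, each contributing at most $\operatorname{sz}(g)$. Therefore
$$\operatorname{sz}(C[g'])\le\operatorname{sz}(C[g])+G(g')\le4\operatorname{sz}(C[g]).$$

Now compute some $N\ge\|t\|$ and consider a reduction sequence from $t$. It has at most $N$ principal steps, and these divide the other steps into at most $N+1$ blocks. Throughout the sequence $\operatorname{sz}\le4^N\operatorname{sz}(t)$, and hence $\Pi\le16^N\operatorname{sz}(t)^2$. So each block contains at most $16^N\operatorname{sz}(t)^2$ steps that are not unit steps. We may take
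$$b(t)=N+(N+1)\,16^N\operatorname{sz}(t)^2.\qquad ∎$$

### 6.2 Proof of Theorem B

Interpret an intuitionistic term through the usual translation:
$$B\multimap A:=A⅋B^*,\qquad B\multimap f:=f⅋\mathrm{id},$$
$$\mathrm{abs}:=\rho^{-1};(\mathrm{id}\otimes\tau);\partial,\qquad\mathrm{ev}:=\partial';(\mathrm{id}⅋\gamma);\bar\rho.$$
The translation preserves $\equiv$, since naturality of abs and ev follows from functoriality and from naturality of $\partial$ and the structural generators. It sends instances of (1)–(21) to instances of the same rules.

Writing $\sqsupseteq$ for the preorders of $|A|$ and $|B|$, we have
$$[\![\mathrm{abs}]\!](a,((a',b),b'))=1+\chi(a\sqsupseteq a')+\chi(b'\sqsupseteq b),$$
$$[\![\mathrm{ev}]\!](((a,b'),b),a')=1+\chi(a\sqsupseteq a')+\chi(b\sqsupseteq b').$$
As at the end of Lemma 3, minimizing over the intermediate point shows that the left sides of the intuitionistic rules (22) and (23) are both interpreted by $\mathrm{id}+2$.

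If an intuitionistic term $f$ is not structural, its translation is not distributive, so $[\![f]\!]\ge1$. The proof of Proposition 5 therefore shows that no step increases the cost and that every non-reversible step decreases it. The cost is finite by Proposition 6. Take $b(t)$ to be the upper bound for $\|t\|$ computed in §5. ∎

### 6.3 Recovering weak termination

In [H1], a normal form is a term congruent to one that displays no redex. We recover the existence of normal forms in the following precise form.

Let $\equiv_0$ be the congruence generated by the category laws, the functor laws, and the naturality equations of $\equiv$. Call a naturality redex $!f;u$ *trivial* if $f$ is built from identities alone.

**Corollary 8.** Every classical term reduces to a term $t'$ such that no term $\equiv_0$-equivalent to $t'$ contains a nontrivial redex, and every reduction sequence from $t'$ consists of unit steps.

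*Proof.* By Theorem A we can choose a finite reduction sequence with the largest possible number of non-unit steps. Every continuation of it consists of unit steps. In particular, all later redexes are naturality redexes.

Modify the interpretation by adding $1$ to each structural generator and to $\partial$. The new interpretation is invariant under $\equiv_0$, and it has finite entries in the same places as the old one. Every term containing a generator now has all entries at least $1$.

By Lemma 4, contracting a nontrivial naturality redex modulo $\equiv_0$ decreases the modified cost. So we can contract such redexes until none is left. ∎

## 7. The units: proof of Theorem C

Every object $A$ is isomorphic to $A^\circ$ by a structural term. If there is a structural term $A\to B$, then $A^\circ$ and $B^\circ$ agree up to associativity and commutativity of $\otimes$ and $⅋$, by induction on that term. Hence the number $\nu(A)$ of occurrences of units in $A^\circ$ is invariant under structural terms.

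### 7.1 Stray units give cycles

**Lemma 9.** If $A$ has a stray unit, there are distributive terms $f:A\to A'$ and $g:A'\to A$ with $f;g\equiv\mathrm{id}_A$ and $\nu(A')=\nu(A)+2$.

*Proof.* We use the standard fact that $\bot$ and $\mathbf 1$ are dual in any linearly distributive category. The point is that the triangle identities of this duality hold already in the congruence.

Put $\theta=\bar\lambda^{-1}:\mathbf 1\to\bot⅋\mathbf 1$ and $\zeta=\lambda:\mathbf 1\otimes\bot\to\bot$. Define
$$i_B=\rho^{-1};(\mathrm{id}\otimes\theta);\partial\ :\ B\to(B\otimes\bot)⅋\mathbf 1,$$
$$j_B=\partial';(\mathrm{id}⅋\zeta);\bar\rho\ :\ (B⅋\mathbf 1)\otimes\bot\to B.$$
We claim that
$$(i_B\otimes\mathrm{id}_\bot);j_{B\otimes\bot}\equiv\mathrm{id}_{B\otimes\bot},\qquad i_{B⅋\mathbf 1};(j_B⅋\mathrm{id}_{\mathbf 1})\equiv\mathrm{id}_{B⅋\mathbf 1}.\tag{E6}$$

For the first equation, use the coherence axioms
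$$(\partial\otimes\mathrm{id});\partial'\equiv\alpha;(\mathrm{id}\otimes\partial');\partial,\qquad \partial_{B,C,\bot};\bar\rho\equiv\mathrm{id}_B\otimes\bar\rho.$$
Together with naturality and the monoidal triangle law, they turn its left side into $\mathrm{id}_B\otimes z$, where
$$z=\lambda_\bot^{-1};(\theta\otimes\mathrm{id}_\bot);\partial'_{\bot,\mathbf 1,\bot};(\mathrm{id}_\bot⅋\zeta);\bar\rho_\bot.$$
The second axiom and symmetry give $\partial'_{\bot,\mathbf 1,\bot}\equiv(\bar\lambda\otimes\mathrm{id});\bar\lambda^{-1}$. Hence
$$z\equiv\lambda_\bot^{-1};\bar\lambda^{-1};(\mathrm{id}⅋\lambda_\bot);\bar\rho_\bot\equiv\bar\lambda_\bot^{-1};\bar\rho_\bot\equiv\mathrm{id}_\bot.$$

The second equation of (E6) is the dual of the first, obtained by reversing arrows and exchanging $(\otimes,\mathbf 1)$ with $(⅋,\bot)$. The theory of linearly distributive categories is invariant under this duality.

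Now suppose that $A$ has a stray unit. Up to symmetry, $A^\circ$ contains, outside all stars, a subformula $B\otimes\bot$ with $B\ne\mathbf 1$ or a subformula $B⅋\mathbf 1$ with $B\ne\bot$. Replace it, respectively, by
$$((B\otimes\bot)⅋\mathbf 1)\otimes\bot\qquad\text{or}\qquad((B⅋\mathbf 1)\otimes\bot)⅋\mathbf 1,$$
and call the result $A'$. Then $A'^\circ=A'$ and $\nu(A')=\nu(A)+2$. To obtain $f$ and $g$, apply the surrounding functors to the retraction in (E6) and compose with the structural isomorphism $A\cong A^\circ$. ∎

**Proof of (2) ⇒ (3).** Take $f$ and $g$ from Lemma 9. For $u=\varepsilon$ we have the cycle
$$\varepsilon_A\ \equiv\ !f;!g;\varepsilon_A\ \Rightarrow\ !f;\varepsilon_{A'};g\ \Rightarrow\ \varepsilon_A;f;g\ \equiv\ \varepsilon_A.$$
The same two naturality steps give a cycle for $\delta_A$, $d_A$ and $e_A$, by functoriality. These cycles can be performed in any context.

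Since $\nu(A)\ne\nu(A')$, neither $f$ nor $g$ is congruent to a structural term. So neither step is reversible. ∎

No other choice of redex makes these transitions reversible. The sum of $\nu(B)$ over the occurrences of generators $u_B$ is preserved by $\equiv$ and by reversible steps, whereas each of the two steps changes it by $2$.

The implication **(3) ⇒ (1)** is immediate.

The term $\varepsilon_{X\otimes\bot}$ displays no redex. Its cycle therefore also contradicts the lemma in [H1, §6] asserting that only reversible reductions occur from a normal form.

### 7.2 There is no other obstruction

For the remaining implication, and only here, we use cut elimination for linearly distributive categories, in the form given by normalization and sequentialization of nets in [BCST] (see also [CS]):

> Every morphism of the free symmetric linearly distributive category on a set of atoms is denoted by a cut-free derivation in the two-sided sequent calculus for $\mathbf 1,\bot,\otimes,⅋$.

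We need two consequences.

**(a)** A morphism between unit-free objects is represented by a term in which no unit occurs. Indeed, its cut-free derivation contains no unit, by the subformula property. By induction, every sequent in that derivation has both sides nonempty, so its interpretation needs no unit either.

**(b)** The only morphisms with source and target in $\{\mathbf 1,\bot\}$ are the two identities. This follows by inspecting the cut-free derivations of the four sequents.

**Lemma 10.** Let $f:A\to B$ be distributive with $p(A)=p(B)$. If neither $A$ nor $B$ has a stray unit, then $f$ is congruent to a structural term.

*Proof.* We use induction on $s(A)$. Composing with structural terms, we may assume that $A=A^\circ$ and $B=B^\circ$.

Call the maximal subformulas of the form $X$, $C^*$ or $!C$ the *leaves* of an object. Each of $A$ and $B$ is either a unit or a combination of leaves by $\otimes$ and $⅋$ alone. Since $\ell(A)=\ell(B)$, the same alternative holds for both.

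We can factor $f\equiv f_0;f_1$, where:

- $f_0:A\to B_0$ is distributive and does not use the operation $!$ on terms;
- $f_1:B_0\to B$ is built by $\otimes$ and $⅋$ from identities and terms $!g$ with $g$ distributive.

This follows by induction on $f$. In the case of a composite, naturality moves a term of the second kind past a term of the first kind, and functoriality merges two terms of the second kind.

The object $B_0$ has the same leaves as $A$, and it has the same shape as $B$ above its leaves. By (E5), $p(A)=p(B_0)=p(B)$.

Regard the leaves as atoms, so that $f_0$ is a morphism of a free symmetric linearly distributive category. If $A$ is a unit, then $f_0\equiv\mathrm{id}$ by (b). Otherwise, by (a), $f_0$ is congruent to a term with no units outside the leaves. Any $\partial$ in that term would be nondegenerate, which (E5) excludes. In both cases $f_0$ is congruent to a structural term.

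Finally, let $!g:\,!C\to\,!D$ be a component of $f_1$. By (E5), $p(C)=p(D)$. Since $!C$ is a leaf of $A$ and $!D$ is a leaf of $B$, neither $C$ nor $D$ has a stray unit, and $s(C)<s(A)$. By induction, $g$ is congruent to a structural term. Hence so are $f_1$ and $f$. ∎

**Proof of (1) ⇒ (2).** Take a reduction sequence from $t$ with infinitely many non-reversible steps. By Theorem A, one of them is a unit step, say for $f:A\to B$. Then $p(A)=p(B)$, and $f$ is not congruent to a structural term. By Lemma 10, $A$ or $B$ has a stray unit. The term before the step contains $u_B$ and the term after it contains $u_A$, so (2) holds. ∎

This completes the proof of Theorem C.

## References

- **[BCST]** R. F. Blute, J. R. B. Cockett, R. A. G. Seely, T. H. Trimble, *Natural deduction and coherence for weakly distributive categories*, J. Pure Appl. Algebra 113 (1996), 229–296.
- **[CS]** J. R. B. Cockett, R. A. G. Seely, *Weakly distributive categories*, J. Pure Appl. Algebra 114 (1997), 133–173.
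- **[dCT]** D. de Carvalho, L. Tortora de Falco, *A semantic account of strong normalization in linear logic*, Inform. and Comput. 248 (2016), 104–129.
- **[DG]** R. Di Cosmo, S. Guerrini, *Strong normalization of proof nets modulo structural congruences*, RTA 1999, LNCS 1631.
- **[EJ]** T. Ehrhard, F. Jafar-Rahmani, *On the denotational semantics of linear logic with least and greatest fixed points of formulas*, arXiv:1906.05593.
- **[G]** J.-Y. Girard, *Linear logic*, Theoret. Comput. Sci. 50 (1987), 1–101.
- **[H1]** R. Hasegawa, *A categorical reduction system for linear logic*, Theory Appl. Categ. 35 (2020), 1833–1870; arXiv:1912.00629.
- **[H2]** R. Hasegawa, *Semantic proof of confluence of the categorical reduction system for linear logic*, arXiv:2105.00399.
- **[L]** F. W. Lawvere, *Metric spaces, generalized logic, and closed categories*, Rend. Sem. Mat. Fis. Milano 43 (1973), 135–166.
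- **[LMMP]** J. Laird, G. Manzonetto, G. McCusker, M. Pagani, *Weighted relational models of typed lambda-calculi*, LICS 2013, 301–310.
- **[M]** P.-A. Melliès, *Typed λ-calculi with explicit substitutions may not terminate*, TLCA 1995, LNCS 902.
- **[PT]** M. Pagani, L. Tortora de Falco, *Strong normalization property for second order linear logic*, Theoret. Comput. Sci. 411 (2010), 410–444.
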